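# Covering Many Edges with $k$ Vertices: Optimal Kernels on Planar and Nowhere Dense Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Max $\alpha$-Fixed Cardinality Graph Partitioning one selects $k$ vertices and earns $\alpha$ for each edge with one selected endpoint and $1-\alpha$ for each edge with two. The range $1/3<\alpha\le 1$ contains Partial Vertex Cover and Max $(k,n-k)$-Cut. In this range, the exponents of the known kernels for sparse graphs grow with the degeneracy or with the size of an excluded biclique.

We show that one exponent suffices for all nowhere dense classes, and that this exponent is three. There is a kernel of size $O(k^3)$ on every class of bounded expansion and of size $O(k^{3+\varepsilon})$ on every nowhere dense class, whereas size $O(k^{3-\varepsilon})$ is impossible already on $K_9$-minor-free graphs. On planar graphs, the optimal exponent is one for $\alpha\le 2/5$ and two for $\alpha>2/5$. In particular, Partial Vertex Cover on planar graphs has no linear kernel or compression, which answers a question of Panolan and Yaghoubizade. The lower bounds assume coNP $\not\subseteq$ NP/poly.

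## 1 Introduction

Partial Vertex Cover asks for $k$ vertices that touch as many edges as possible. Max $(k,n-k)$-Cut asks for $k$ vertices with as many outgoing edges as possible. They are the cases $\alpha=1/2$ and $\alpha=1$ of the following problem of Bonnet et al. [4]. We write $m(S)$ for the number of edges inside $S$, and $m(S,T)$ for the number of edges between $S$ and $T$.

> **Max $\alpha$-Fixed Cardinality Graph Partitioning (Max $\alpha$-FCGP)**
> **Input:** A graph $G=(V,E)$, an integer $k$, and a rational number $t$.
> **Question:** Does some set $S$ of exactly $k$ vertices satisfy $\operatorname{val}(S):=(1-\alpha)\,m(S)+\alpha\, m(S,V\setminus S)\ge t$?

Throughout, $\alpha$ is a fixed rational number in $(1/3,1]$. This is the *degrading* range, in which $\operatorname{val}$ is submodular. The problem is W[1]-hard for the parameter $k$, but it has polynomial kernels on sparse graphs.

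For Dominating Set, the corresponding theory gives sharp answers. There are linear kernels on planar graphs [1] and on classes of bounded expansion [8], and almost linear kernels on nowhere dense classes [9]. We ask for the right answers for partial covering.

**Known results.** Amini et al. [2] asked whether Partial Vertex Cover has a polynomial kernel on planar graphs. Koana, Komusiewicz, Nichterlein, and Sommer [17], whose work is our starting point, gave a kernel of size $k^{O(d)}$ for Max $\alpha$-FCGP on $d$-degenerate graphs and excluded size $O(k^{d-2-\varepsilon})$. They also showed that for $\alpha<1/3$ polynomial kernels are unlikely even on subcubic graphs, and that degrading minimization has a kernel of size $(d+k)^{O(1)}$. They left the search for smaller kernels open.

Independently, Panolan and Yaghoubizade [20] compressed Partial Vertex Cover to $O(k^p)$ weighted vertices on $K_{p,p}$-free graphs of bounded degeneracy. This gives $O(k^3)$ vertices on planar graphs, and they asked whether a linear kernel or compression exists there. Approximation schemes and subexponential algorithms are studied in [10, 11].

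On $K_h$-minor-free graphs, the exponents of these kernels grow with $h$. The lower bound of [17] uses graphs with arbitrarily large clique minors, so it does not explain this growth.

**Our results.** We determine the optimal exponents in the following cases.

| Graph class | $\alpha$ | Kernel size | Excluded compression size |
|---|---|---|---|
| planar | $(1/3,2/5]$ | $O(k\log k)$ | $O(k^{1-\varepsilon})$ |
| planar, apex-minor-free | $(2/5,1]$ | $O(k^2\log k)$ | $O(k^{2-\varepsilon})$ on planar graphs |
| bounded expansion | $(1/3,1]$ | $O(k^3)$ | $O(k^{3-\varepsilon})$ on $K_9$-minor-free graphs |
| nowhere dense | $(1/3,1]$ | $O(k^{3+\varepsilon})$ | $O(k^{3-\varepsilon})$ on $K_9$-minor-free graphs |
| $d$-degenerate [17] | $(1/3,1]$ | $k^{O(d)}$ | $O(k^{d-2-\varepsilon})$ |

Kernel sizes count vertices and edges, and compression sizes count bits. All statements involving $\varepsilon$ hold for every fixed $\varepsilon>0$.

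**Theorem 1.1.** *Max $\alpha$-FCGP has a kernel of size $O(k^3)$ on every class of bounded expansion, and of size $O(k^{3+\varepsilon})$ on every nowhere dense class. Unless* coNP $\subseteq$ NP/poly, *it has no compression of size $O(k^{3-\varepsilon})$ on $K_9$-minor-free graphs.*

**Theorem 1.2.** *Max $\alpha$-FCGP has a kernel of size $O(k^2\log k)$ on every apex-minor-free class. For $\alpha\le 2/5$, it has a kernel of size $O(k\log k)$ on planar graphs. Unless* coNP $\subseteq$ NP/poly, *it has no compression on planar graphs of size $O(k^{2-\varepsilon})$ if $\alpha>2/5$, and none of size $O(k^{1-\varepsilon})$ if $\alpha\le2/5$.*

The kernels of Theorem 1.2 output planar graphs. Those of Theorem 1.1 first find a vertex-weighted induced subgraph of the stated size. They then turn it into an unweighted instance of maximum degree seven, which need not belong to the input class.

The earlier kernels repeatedly pass to the neighborhood of a vertex, and each repetition costs a factor of $k$. Our cubic kernel also works in rounds. Each round groups the vertices by their neighbors among those kept so far, a technique familiar from [8, 14]. The new point is an exchange argument involving many vertices at once. It shows that after two rounds only a *constant* number of solution vertices can be missing, so the last round costs only a constant factor.

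The planar lower bound uses the cardinality constraint to transmit information. One planar gadget stores a table of almost $k$ bits, and the number of vertices selected from it determines which entry is read. Behrend's construction [3] forces many gadgets to read the same address. Progression-free sets were used in kernel lower bounds by Dell and van Melkebeek [7], there to pack cliques. Our gadget needs two vertices that are adjacent to all of its heavier vertices and can switch them off. Two suffice exactly when $\alpha>2/5$, and planarity does not allow a third.

## 2 Preliminaries

We write $[r]=\{1,\dots,r\}$ and assume $2\le k\le |V|$. For $X\subseteq V$, an *$X$-class* is a maximal set of vertices outside $X$ that have the same neighbors in $X$. A $\nu$-degenerate graph on $n$ vertices has at most $\nu n$ edges and an independent set of size at least $n/(\nu+1)$.

**Sparse graph classes.** A depth-$r$ minor is a minor whose branch sets have radius at most $r$. A class has *bounded expansion* if, for each $r$, its depth-$r$ minors have bounded average degree. It is *nowhere dense* if, for each $r$, they have bounded clique number. Classes that exclude a minor have bounded expansion. A class is *apex-minor-free* if it excludes as a minor some graph that becomes planar after deleting one vertex.

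For integers $a\ge2$ and $\nu\ge1$, call a graph *$(a,\nu)$-sparse* if it has no $K_{a,a}$ subgraph, is $\nu$-degenerate, and has at most $\nu|X|$ $X$-classes for every nonempty $X$. This property passes to induced subgraphs.

**Proposition 2.1** ([9, 14, 19]). *For every nowhere dense class there is a constant $a$ such that, for every $\varepsilon>0$, all $n$-vertex subgraphs of its members are $(a,O(n^\varepsilon))$-sparse. If the class has bounded expansion, they are $(a,O(1))$-sparse.*

**Weak compositions.** The following is the weak composition lemma [6, 7, 15], applied to the parameter $\lceil k^{1/j}\rceil$.

**Lemma 2.2.** *Fix positive integers $i$ and $j$. Suppose that a polynomial-time algorithm turns $r^i$ instances of 3-SAT of size $n$ into one instance of a parameterized problem with $k\le r^j n^{O(1)}$, which is a yes-instance exactly when some input is satisfiable. Then the problem has no compression of size $O(k^{i/j-\varepsilon})$ unless* coNP $\subseteq$ NP/poly.

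## 3 A Data Reduction Framework via Weights and Constraints

### 3.1 The Weighted Problem

Put $\theta:=\alpha/(3\alpha-1)$, and let $q$ be the denominator of $\theta$. We have $\theta\ge1/2$, and $\theta<2$ holds exactly when $\alpha>2/5$. Moreover,
$$\operatorname{val}(S)=(3\alpha-1)\Big(\theta\sum_{v\in S}\deg(v)-m(S)\Big).$$
We therefore work with *weighted instances* $(G,w,k,t)$, where $w\colon V\to\frac1q\mathbb Z$. The question is whether some $k$-set $S$ satisfies
$$f(S):=w(S)-m(S)\ge t.$$
A $k$-set that maximizes $f$ is *optimal*. An instance of Max $\alpha$-FCGP becomes a weighted instance by setting $w=\theta\deg$ and rescaling $t$. Weights play the role of the counters in [17]: deleting a vertex does not change the weights of the others. We may shift all weights by a common amount if we adjust $t$.

The *contribution* of $v$ to $S$ is
$$\operatorname{cont}(v,S):=w(v)-|N(v)\cap S|=f(S\cup\{v\})-f(S\setminus\{v\}).$$

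**Lemma 3.1.** *A weighted instance with weights in $\theta\mathbb Z$ can be turned into an equivalent instance of Max $\alpha$-FCGP with the same $k$ by attaching leaves. The time is polynomial in the size of the graph and the magnitudes of the weights. If $w=0$ and $G$ is subcubic, the new graph has maximum degree at most seven.*

*Proof.* Let $B$ be the least integer with $B+w(v)/\theta\ge2\deg_G(v)+1$ for all $v$. Attach leaves until each $v$ has degree $B+w(v)/\theta$. For $k$-sets $S\subseteq V(G)$ we have $\operatorname{val}(S)/(3\alpha-1)=f(S)+\theta Bk$.

If a $k$-set contains new leaves, remove all of them and add equally many vertices of $G$. In units of $3\alpha-1$, each removal loses at most $\theta$. Each addition gains at least $\theta(2\deg_G(v)+1)-\deg_G(v)\ge\theta$. So the optimum is attained inside $V(G)$. ∎

### 3.2 Representatives

The next lemma is a version of the argument behind the kernels of [17, 20].

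**Lemma 3.2.** *Let $G$ have no $K_{a,a}$ subgraph, let $Q\subseteq V$, and let $r\ge1$. In polynomial time we can find $Q'\subseteq Q$ with $|Q'|<a(2r)^a$ and the following property. For every set $S$ with $|S|\le r$ and every $v\in Q\setminus S$, some $v'\in Q'\setminus S$ satisfies $w(v')\ge w(v)$ and $N(v')\cap S\subseteq N(v)$.*

We call $Q'$ an *$r$-representative* of $Q$.

*Proof.* The property is transitive, so it suffices to drop one vertex whenever $|Q|\ge a(2r)^a$. Start with $F=Q$ and $Z=\emptyset$. While some $u\notin Z$ has at least $|F|/(2r)$ neighbors in $F$, add $u$ to $Z$ and replace $F$ by $F\cap N(u)$. After $a$ rounds we would have a $K_{a,a}$. Hence the process stops earlier, with $|F|\ge4r$.

Drop a lightest vertex $v$ of $F$. If $|S|\le r$, then at most $r$ vertices of $F$ lie in $S$, and fewer than $|F|/2$ have a neighbor in $S\setminus Z$. At least two vertices of $F$ remain. One of them, $v'$, differs from $v$, and $N(v')\cap S\subseteq Z\subseteq N(v)$. ∎

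Call a weighted instance *tidy* if it has $k^{O(1)}$ vertices and $|w(v)|\le k$ for all $v$.

**Lemma 3.3.** *For fixed $a$, a weighted instance without a $K_{a,a}$ subgraph can be made tidy in polynomial time. We only delete vertices, shift the weights, and lower weights above $k$ to $k$.*

*Proof.* Keep only a $k$-representative of $V$. The vertices of an optimal set can be replaced one at a time by vertices of the representative.

Next, shift the weights so that the $k$-th largest is $0$. A vertex of weight below $-k$ lies in no optimal set, since exchanging it for an unselected vertex of nonnegative weight would increase $f$. We delete such vertices. Every $k$-set contains a vertex of nonpositive weight, so a vertex of weight at least $k$ lies in every optimal set. We lower such weights to $k$ and decrease $t$ accordingly. ∎

### 3.3 Reduction to the Unweighted Problem

A *system* consists of Boolean variables and of constraints whose arity is bounded by a constant. Its *size* is the number of variables and constraints. A *drawing* of a system is a drawing of its incidence graph in the plane. The *cost* of a drawing is the size plus the number of crossings.

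**Lemma 3.4.** *From a system $\Phi$ of size $N$ we can compute in polynomial time a subcubic graph $P$ with $O(N)$ vertices, an integer $s$, and distinct vertices $p_x$ for the variables $x$, such that:*

1. *no independent set of $P$ has more than $s$ vertices, and*
2. *an assignment satisfies $\Phi$ if and only if some independent set of size $s$ omits $p_x$ for exactly the true variables $x$.*

*If we are given a drawing of cost $N$, we can also make $P$ planar.*

*Proof.* Express each constraint by $O(1)$ clauses of length at most three, with $O(1)$ new variables. In a drawing, do this in a small disc around the constraint and replace each incoming curve by $O(1)$ parallel curves. Then remove each crossing with Lichtenstein's constant-size gadget [18]. These steps do not change which assignments of the old variables extend to satisfying assignments.

Now apply the standard reduction to Independent Set. A variable $x$ with $o$ occurrences becomes a cycle of length $2(o+2)$, whose vertices are alternately positive and negative. Let $p_x$ be a negative vertex. A clause becomes a clique on its literals. Each literal is joined to a private vertex of the opposite sign on the cycle of its variable, respecting the cyclic order of the drawing. Let $s$ be the number of clauses plus half the total length of the cycles. An independent set of size $s$ must take one sign class from each cycle and one true literal from each clause. ∎

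The system $\Phi$ is satisfiable if and only if $(P,0,s,0)$ is a weighted yes-instance. By Lemma 3.1, *to obtain a kernel of size $O(N)$ it suffices to compute a system of size $N$ that is satisfiable exactly for yes-instances. For a planar kernel it suffices to compute a drawing of cost $N$.*

**Lemma 3.5.** *Suppose we are given a drawing of cost $N$ of a system $\Phi$, and $O(1)$ linear inequalities in its variables with integer data of absolute value at most $K$. In polynomial time we can compute a drawing of cost $O(N\log(NK))$ of a system that is satisfiable if and only if some satisfying assignment of $\Phi$ obeys the inequalities.*

*Proof.* Regard crossings as vertices, add auxiliary edges to make the plane graph connected, and choose a spanning tree. The curve that runs around this tree passes every variable and crosses every edge at most twice.

Along the curve, lay a bundle of $b=O(\log(NK))$ parallel wires that carry a running sum for each inequality in binary. Where the curve first passes a variable $x$, insert adders that add the coefficients of $x$ if $x$ is true. They form a row of $b$ constant-size cells, each of which hands a carry and a copy of $x$ to the next. Start the sums at the negated right-hand sides and test their signs at the end. Each variable and each edge adds $O(b)$ to the cost. ∎

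**Lemma 3.6.** *From $r$ instances of 3-SAT of size $n$ we can compute in polynomial time a planar graph $P$ and an integer $s\le rn^{O(1)}$ such that $P$ has an independent set of size $s$ if and only if some instance is satisfiable.*

*Proof.* Use disjoint variables for the instances. For the $i$-th instance, add a variable $e_i$ and the constraints $e_i\to C$ for its clauses $C$. Add variables $o_0,\dots,o_r$ with $o_0=0$, $o_i=o_{i-1}\vee e_i$, and $o_r=1$. This system is a chain of $r$ blocks of size $O(n)$, so it has a drawing of cost $rn^{O(1)}$. Apply Lemma 3.4. ∎

## 4 Nowhere Dense Classes

### 4.1 A Cubic Kernel

Let $(G,w,k,t)$ be a weighted instance with an $(a,\nu)$-sparse graph on at least $2k$ vertices. Let $X_0$ consist of $2k$ heaviest vertices. Shift the weights so that the least weight in $X_0$ is $0$. All weights outside $X_0$ are then nonpositive.

**Lemma 4.1.** *If $S$ is optimal, then $\operatorname{cont}(v,S)\ge-2\nu$ for all $v\in S$.*

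*Proof.* Take $k$ vertices of $X_0\setminus S$. Together with $S$ they span at most $2\nu k$ edges, so one of them has at most $2\nu$ neighbors in $S$. Exchanging $v$ for this vertex changes $f$ by at least $-2\nu-\operatorname{cont}(v,S)$. ∎

We may thus delete all vertices of weight below $-2\nu$. Define
$$p:=8q\nu^2+1,\qquad r:=(\nu+1)p+4\nu,\qquad M:=\big(1+2\nu(\nu+1)(p+4\nu)\big)k.$$
Note that $r$ does not depend on $k$.

**Reduction Rule 4.1.** Compute $X_0\subseteq X_1\subseteq X_2\subseteq X_3$ as follows, and delete all vertices outside $X_3$.

1. Obtain $X_1$ from $X_0$ by adding $M$ heaviest vertices of each $X_0$-class.
2. Obtain $X_2$ from $X_1$ by adding $(\nu+1)k$ heaviest vertices of each $X_1$-class.
3. Obtain $X_3$ from $X_2$ by adding an $r$-representative of each $X_2$-class.

In the first two steps, a class with too few vertices is added entirely.

**Lemma 4.2.** *Reduction Rule 4.1 is correct, that is, $X_3$ contains an optimal set.*

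*Proof.* Let $S$ be optimal, and assume $S\not\subseteq X_2$. For $v\notin X_0$, put
$$u(v):=w(v)-|N(v)\cap S\cap X_0|,\qquad\text{and let}\qquad \lambda:=\max_{v\notin X_1}u(v).$$
Every $v\in S\setminus X_1$ satisfies $\lambda\ge u(v)\ge\operatorname{cont}(v,S)$. Hence $\lambda\ge-2\nu$ by Lemma 4.1. Call a vertex $v\in S\setminus X_0$ *poor* if $\operatorname{cont}(v,S)<\lambda$. In that case $\operatorname{cont}(v,S)\le\lambda-1/q$.

**Claim.** *There are fewer than $r$ poor vertices.*

*Proof of Claim.* The maximum defining $\lambda$ is attained outside $X_1$. So the $X_0$-class of a maximizer contains $M$ vertices $y$ with $u(y)\ge\lambda$. Let $T$ consist of those that are not in $S$. Then $|T|\ge M-k\ge k$.

There are at most $2\nu|T|$ edges between $T$ and $S$. Thus at least half of the vertices of $T$ have at most $4\nu$ neighbors in $S$. These vertices fall into at most $\nu k$ $S$-classes. One of these classes contains an independent set $I$ of such vertices with
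$$|I|\ge\frac{M-k}{2\nu(\nu+1)k}=p+4\nu .$$
Let $B$ be the common neighborhood of the vertices of $I$ in $S\setminus X_0$. Then $|B|\le4\nu$.

Suppose there are at least $r$ poor vertices. Then there is an independent set $P$ of $p$ poor vertices disjoint from $B$. Modify $S$ in three steps.

- Remove $P$. Since $P$ is independent, $f$ changes by at least $-p(\lambda-1/q)$.
- Remove $B$. Since the weights in $B$ are nonpositive, $f$ does not decrease.
- Add $p+|B|$ vertices of $I$. Their remaining neighbors in the set all lie in $S\cap X_0$, so $f$ changes by at least $(p+|B|)\lambda$.

The result is a $k$-set, and the total change is at least $p/q+|B|\lambda\ge p/q-8\nu^2>0$. This contradicts optimality. ■

**Case 1: some $v\in S\setminus X_2$ is not poor.** Then $\operatorname{cont}(v,S\cap X_1)\ge\operatorname{cont}(v,S)\ge\lambda$. The $X_1$-class of $v$ has $(\nu+1)k$ vertices in $X_2$ that are at least as heavy as $v$. Among them is an independent set of size $k$, each of whose vertices contributes at least $\lambda$ to $S\cap X_1$.

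Replace all of $S\setminus X_1$ by equally many vertices of this independent set. The new set lies in $X_2$, and its value is at least
$$f(S\cap X_1)+\lambda\,|S\setminus X_1|\ \ge\ f(S\cap X_1)+\sum_{y\in S\setminus X_1}u(y)\ \ge\ f(S).$$

**Case 2: all vertices of $S\setminus X_2$ are poor.** By the claim, $|S\setminus X_2|<r$. Let $v\in S\setminus X_3$, and apply the property of Lemma 3.2 to the $X_2$-class of $v$ and the set $S':=(S\setminus X_2)\setminus\{v\}$. We obtain $v'\in X_3\setminus S$ that is at least as heavy as $v$. It has the same neighbors as $v$ in $X_2$, and its neighbors in $S'$ are neighbors of $v$.

Exchanging $v$ for $v'$ does not decrease $f$ and does not change $|S\setminus X_2|$. Repeating this step moves $S$ into $X_3$. ∎

**Proposition 4.3.** *Max $\alpha$-FCGP has a kernel of size $O(k^3)$ on every class of bounded expansion, and of size $O(k^{3+\varepsilon})$ on every nowhere dense class.*

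*Proof.* Make the instance tidy and, if it still has at least $2k$ vertices, apply Reduction Rule 4.1. Each $X_i$ has at most $\nu|X_i|$ classes. Hence
$$|X_1|\le(2q\nu)^{O(1)}k^2,\qquad |X_2|\le(2q\nu)^{O(1)}k^3,\qquad |X_3|\le(2q\nu)^{O(a)}k^3 .$$
For bounded expansion, $\nu=O(1)$. For a nowhere dense class, the tidy instance has $k^{O(1)}$ vertices. So Proposition 2.1 lets us take $\nu=O(k^{\varepsilon'})$ for any $\varepsilon'>0$.

It remains to describe the reduced instance by a system. Use a variable $x_v$ for each vertex and a variable $y_{uv}=x_u\wedge x_v$ for each edge. We must check that $\sum x_v=k$ and
$$\sum_v qw(v)x_v-q\sum_{uv} y_{uv}\ge qt.$$
At most $2k$ coefficients have $O(\log k)$ bits, and the others have $O(\log(2q\nu))$ bits. A balanced tree of adders sums $N$ numbers of $b$ bits with $O(bN)$ gates. The system therefore has size $(2q\nu)^{O(a)}k^3$, and Section 3.3 applies. ∎

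### 4.2 A Matching Lower Bound

**Proposition 4.4.** *Unless* coNP $\subseteq$ NP/poly, *Max $\alpha$-FCGP has no compression of size $O(k^{3-\varepsilon})$ on $K_9$-minor-free graphs.*

*Proof.* Split $r^3$ instances of 3-SAT into $r^2$ batches of $r$ instances. Lemma 3.6 turns the batches into planar graphs $P_{ij}$ for $i,j\in[r]$. After adding isolated vertices, they all have the same target $s$, with $3\le s\le rn^{O(1)}$. Let $W$ be the least multiple of $\theta$ that exceeds $s$, and put $\ell:=\max(r,\lceil W\rceil+3)$.

**Construction:** Take a vertex $z$ of weight $3W$. For each $i\in[r]$, build a *group* consisting of:

- two *top hubs* of weight $W$;
- $\ell$ *middle hubs* $h_{i1},\dots,h_{i\ell}$ of weight $0$, each adjacent to both top hubs;
- the graphs $P_{i1},\dots,P_{ir}$, with weight $0$ on all vertices.

Join each vertex of $P_{ij}$ to $h_{ij}$, to both top hubs of its group, and to $z$. Set
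$$k:=1+2(r-1)+(\ell-1)+s,\qquad t:=(2r+1)W-s .$$

**Excluded minor:** If all components of $G-v$ are $K_h$-minor-free, then $G$ is $K_{h+1}$-minor-free. We start from planar graphs and add a middle hub, two top hubs, and $z$. So the graph is $K_9$-minor-free. Attaching leaves preserves this.

**Correctness:** Suppose $P_{ij}$ has an independent set of size $s$. Select it, together with $z$, all top hubs outside group $i$, and all middle hubs of group $i$ except $h_{ij}$. This $k$-set spans exactly $s$ edges and has value $t$.

Conversely, let $S$ be a $k$-set with $f(S)\ge t$. Since $2rW<t$, it contains $z$. Suppose $S$ omits $o$ top hubs. Then it contains $\ell+s-3+o$ vertices of weight $0$, which we call *light*, and
$$m(S)\le s+(2-o)W .$$
This excludes $o\ge3$, because $W>s$. If $o\le1$, then each light vertex has at least $2-o$ selected top hubs as neighbors. So $m(S)\ge(2-o)(W+s+o)>s+(2-o)W$, a contradiction.

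Thus $o=2$ and $m(S)\le s$. The omitted top hubs belong to the same group $i$, since otherwise all $\ell+s-1$ light vertices would be adjacent to a selected top hub.

Suppose $S$ omits $b$ middle hubs of group $i$. Then it contains $s-1+b$ light vertices that are not middle hubs of group $i$. Each of them is adjacent to $z$ or to two selected top hubs, so $b\le1$. If $b=0$, each of them has at least two neighbors among $z$ and the selected top hubs and middle hubs of group $i$. This gives $m(S)\ge2(s-1)>s$.

Hence $b=1$, and each of these $s$ vertices is incident with exactly one edge inside $S$. They therefore form an independent set in the graph $P_{ij}$ whose middle hub is omitted.

All weights lie in $\theta\mathbb Z$, and $k\le rn^{O(1)}$. Lemmas 3.1 and 2.2 finish the proof. ∎

Propositions 4.3 and 4.4 prove Theorem 1.1.

## 5 Planar and Apex-Minor-Free Graphs

### 5.1 A Quadratic Kernel

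We use two known facts. The first combines the linear bound on treewidth modulators from [13] with the constant-factor approximation for them from [12]. The second is the protrusion decomposition of [16].

**Proposition 5.1.** *For every apex-minor-free class there is a constant $\eta$ such that the following tasks take polynomial time for graphs $G$ in the class and their subgraphs.*

1. *Given $k$, either conclude that $G$ has no dominating set of size at most $k$, or find a set $Y$ of $O(k)$ vertices such that $G-Y$ has treewidth at most $\eta$.*
2. *Given any set $Y$ such that $G-Y$ has treewidth at most $\eta$, find $X\supseteq Y$ of size $O(|Y|)$ such that each component of $G-X$ has $O(1)$ neighbors.*

Given such a set $X$, merge the components of $G-X$ with equal neighborhoods into *parts* $R_1,\dots,R_\ell$. We may assume $X\neq\emptyset$. Contracting each component and applying Proposition 2.1 shows that $\ell=O(|X|)$.

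The next lemma uses the exchange argument of Fomin et al. [10, 11].

**Lemma 5.2.** *In polynomial time we can delete vertices from a weighted instance on an apex-minor-free graph without changing the optimum, and find a set $Y$ as in Proposition 5.1(1) for the remaining graph.*

*Proof.* Order the vertices $v_1,v_2,\dots$ by nonincreasing weight, and let $G_j:=G[\{v_1,\dots,v_j\}]$. Choose an optimal set $S$ with least index sum, and let $v_j$ be its last vertex. Then $S$ dominates $G_j$, since otherwise we could exchange $v_j$ for an undominated earlier vertex. Run Proposition 5.1(1) on all prefixes, and keep the longest one for which it returns a set. This prefix contains $S$. ∎

**Proposition 5.3.** *On every apex-minor-free class, Max $\alpha$-FCGP has a planar kernel of size $O(k^2\log k)$.*

*Proof.* Make the instance tidy, and apply Lemma 5.2 and Proposition 5.1(2). For each part $R_i$, each $A\subseteq N(R_i)$, and each $0\le j\le\min(k,|R_i|)$, compute
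$$T_i(A,j):=\max\{f(U)-m(U,A): U\subseteq R_i,\ |U|=j\}.$$
Dynamic programming over a tree decomposition does this in polynomial time. The optimum of the instance is the maximum of
$$f(S_0)+\sum_i T_i\big(S_0\cap N(R_i),j_i\big)$$
over all $S_0\subseteq X$ and $j_1,\dots,j_\ell$ with $|S_0|+\sum_i j_i=k$.

Describe $S_0$ by variables $x_v$ and $y_{uv}=x_u\wedge x_v$ for the vertices and edges of $G[X]$. For each part, arrange $O(k)$ variables $z_{i,A,j}$ in a row. Each position of the row has its own copies of the $x_v$ with $v\in N(R_i)$, and a flag recording whether an earlier variable of the row is true. Constraints between consecutive positions enforce that exactly one $z_{i,A,j}$ is true and that its set $A$ equals $S_0\cap N(R_i)$.

Each row can be drawn in its own disc at cost $O(k)$. The remaining $O(k)$ edges of the incidence graph can be drawn outside the discs with $O(k^2)$ crossings. The conditions on cardinality and value are linear, with integer data of magnitude $k^{O(1)}$ after multiplication by $q$. Lemma 3.5 gives a drawing of cost $O(k^2\log k)$. ∎

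### 5.2 A Matching Lower Bound for $\alpha>2/5$

Here $\theta<2$. Fix an integer $c\ge2$ such that $\rho:=\theta/c$ satisfies $(c+1)\rho<2$. Then $\rho<1$. On $k$-sets, maximizing $f$ is the same as maximizing
$$F(S):=f(S)+\rho|S|.$$
We call $w(v)+\rho$ the *profit* of $v$.

**The table gadget.** For $L\ge2$ and $A\subseteq[L-1]$, the graph $\Gamma(A)$ is built as follows.

- There are $L$ *cells*. Cell $i$ is a star with a *center* $v_i$ of weight $\theta$ and $c+1$ *petals* of weight $0$. As exceptions, cell $1$ has no center and cell $L$ has no petals.
- For $2\le i\le L-2$, the center $v_i$ is joined to one petal of cell $i+1$. For $i\in[L-1]\setminus A$, the center $v_{i+1}$ is joined to one petal of cell $i$, called a *lower* petal. No petal is used twice.
- Two *hubs* $h$ and $h'$ of weight $2L\theta$ are adjacent to all centers. Lower petals are adjacent to $h'$, and all other petals are adjacent to $h$.
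- There are $(3c-1)L+1$ *glue* vertices of weight $0$, each adjacent to both hubs.

The gadget is planar. Place the centers on a horizontal line, with $h$ above and $h'$ below. The quadrangle between two consecutive centers receives at most two petals adjacent to both centers. Draw the lower petal below the line and the other one above it. The remaining petals go next to the edges $v_ih$, and the glue vertices go to the right of $v_L$.

The *off-state* is the set $\{h,h'\}$. The *on-state with address $a$* consists of all glue vertices, the petals of cells $1,\dots,a$, and the centers of cells $a+1,\dots,L$. It has $1+c(3L+a)$ vertices. Put $E:=(4cL+1)\rho$.

**Lemma 5.4.** *Every vertex set $S$ of $\Gamma(A)$ satisfies $F(S)\le E+\rho\,|S\cap\{h\}|$. Equality holds exactly for the off-state and for the on-states with an address in $A$.*

*Proof.* Petals and glue vertices have profit $\rho$, centers have profit $(c+1)\rho$, and hubs have profit $(2cL+1)\rho$. Since $\rho<1$, a single cell yields at most $(c+1)\rho$. Equality requires taking exactly its petals (the cell is *open*) or exactly its center (the cell is *closed*).

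Suppose $S$ contains no hub. Then $F(S)\le(c+1)L\rho+((3c-1)L+1)\rho=E$. Equality holds exactly when $S$ contains all glue vertices, every cell is open or closed, and $S$ spans no edge between cells. Cell $1$ must then be open and cell $L$ closed. The first kind of edge between cells forbids an open cell directly after a closed one. So the open cells are $1,\dots,a$ for some $a\in[L-1]$. The second kind forbids exactly the values $a\notin A$.

Suppose $S$ contains one hub. Glue vertices can only decrease $F$, so $F(S)\le(2cL+1)\rho+(c+1)L\rho<E$.

Finally, suppose $S$ contains both hubs. Their total profit is $E+\rho$. Every other vertex has profit strictly smaller than its number of hub neighbors, so adding it decreases $F$. ∎

**Proposition 5.5.** *Let $\alpha>2/5$. Unless* coNP $\subseteq$ NP/poly, *Max $\alpha$-FCGP has no compression of size $O(k^{2-\varepsilon})$ on planar graphs.*

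*Proof.* Fix an integer $D\ge1$. We compose $r^{2D+2}$ formulas $\varphi_{i,\mathbf v}$, indexed by $i\in[r^{D+2}]$ and $\mathbf v\in[r]^D$. We may assume that they use the same $n\ge3$ variables and that every clause contains three distinct variables. Of the $8\binom n3$ possible clauses, every assignment falsifies exactly $\sigma:=\binom n3$.

**Addresses:** Following Behrend [3], put $\beta:=\sigma r+1$ and
$$b(\mathbf v):=\sum_{j=1}^D v_j\beta^{j-1}+\|\mathbf v\|^2\beta^D,\qquad L:=\sigma(Dr^2+1)\beta^D+1 .$$
Then $1\le b(\mathbf v)\le\sigma b(\mathbf v)<L$, and $L\le r^{D+2}n^{O(1)}$. Moreover,
$$b(\mathbf v_1)+\dots+b(\mathbf v_\sigma)=\sigma\, b(\mathbf v)\quad\Longrightarrow\quad\mathbf v_1=\dots=\mathbf v_\sigma=\mathbf v. \tag{1}$$
Indeed, there are no carries in the lowest $D$ digits in base $\beta$. So $\sum\mathbf v_j=\sigma\mathbf v$ and $\sum\|\mathbf v_j\|^2=\sigma\|\mathbf v\|^2$. Together these give $\sum\|\mathbf v_j-\mathbf v\|^2=0$.

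**Construction:** For each $i$, create a *group* of variables. It contains an assignment $x_1,\dots,x_n$, a variable $z$, and a variable $y_C$ for each possible clause $C$, with the constraints
$$y_C=z\wedge[\,x\text{ falsifies }C\,].$$
The groups are disjoint, so the whole system has a drawing of cost $r^{D+2}n^{O(1)}$. Let $P$ and $s$ be the planar graph and the target from Lemma 3.4.

In group $i$, attach one gadget at each vertex $p_{y_C}$ and one at $p_z$, by identifying that vertex with the hub $h$ of the gadget. These gadgets are, respectively,
$$\Gamma\big(\{b(\mathbf v): C\text{ is not a clause of }\varphi_{i,\mathbf v}\}\big)\qquad\text{and}\qquad\Gamma\big(\{L-\sigma b(\mathbf v):\mathbf v\in[r]^D\}\big).$$
The identified vertices keep their hub weight, and the other vertices of $P$ have weight $0$. The resulting graph is planar. With $N$ denoting the number of gadgets, set
$$k:=s+N+c\big(3L(\sigma+1)+L\big),\qquad t:=NE+\rho s-\rho k .$$
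Then $k\le r^{D+2}n^{O(1)}$.

**Correctness:** Let $S$ be any vertex set and let $I:=S\cap V(P)$. Lemma 5.4 gives
$$F(S)\le NE+\rho|I|-m(I)\le NE+\rho s .$$
For the second inequality, note that deleting an endpoint of an edge from $I$ strictly increases $\rho|I|-m(I)$, because $\rho<1$.

Consequently, a $k$-set $S$ satisfies $f(S)\ge t$ if and only if $I$ is an independent set of size $s$ and every gadget is off or is on with an allowed address. Such a set $I$ describes a satisfying assignment of the system, and a gadget is on exactly when its variable is true.

Call a group *active* if its variable $z$ is true. An active group has exactly $\sigma+1$ gadgets that are on, and an inactive group has none. Counting vertices gives
$$|S|=s+N+c\sum(3L+a),$$
where the sum runs over the addresses $a$ of the gadgets that are on. With no active group this is less than $k$. With two or more it exceeds $k$. So $|S|=k$ means that exactly one group $i$ is active and that its addresses sum to $L$.

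The gadget of $z$ in this group has address $L-\sigma b(\mathbf v)$ for some $\mathbf v$. By (1), the other $\sigma$ gadgets that are on all have address $b(\mathbf v)$. Thus no clause falsified by the assignment of group $i$ belongs to $\varphi_{i,\mathbf v}$, and this formula is satisfiable.

Conversely, suppose $\varphi_{i,\mathbf v}$ is satisfiable. Activate only group $i$, with a satisfying assignment of this formula. Give address $b(\mathbf v)$ to the gadgets of the falsified clauses and address $L-\sigma b(\mathbf v)$ to the gadget of $z$. This yields a $k$-set of value $t$.

All weights lie in $\theta\mathbb Z$. Lemmas 3.1 and 2.2 exclude every exponent below $(2D+2)/(D+2)$. This quantity tends to $2$ as $D$ grows. ∎

### 5.3 A Near-Linear Kernel for $\alpha\le2/5$

We use the following consequence of Euler's formula.

> $(*)$ In a planar graph, at most $2|Z|$ vertices outside a set $Z$ have three or more neighbors in $Z$.

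**Proposition 5.6.** *Let $\alpha\le2/5$. On planar graphs, Max $\alpha$-FCGP has a planar kernel of size $O(k\log k)$.*

*Proof.* Whenever only $O(k)$ vertices remain, we are done. In that case the variables $x_v$ and $y_{uv}=x_u\wedge x_v$ have a drawing of cost $O(k)$, and Lemma 3.5 applies.

Start from $w=\theta\deg$ and make the instance tidy. Distinct nonpositive weights still differ by at least $\theta\ge2$. Let $X_0$ consist of $3k+1$ heaviest vertices, and shift the weights so that the least weight in $X_0$ is $0$. Every negative weight is now at most $-2$.

By $(*)$, every $k$-set $S$ omits a vertex of $X_0$ with at most two neighbors in $S$. Exchanging a vertex of negative weight for this vertex does not decrease $f$. We can therefore delete all vertices of negative weight, after which *all vertices outside $X_0$ have weight $0$*.

Apply Lemma 5.2. Add the remaining vertices of $X_0$ to $Y$, and apply Proposition 5.1(2) to obtain a set $X$. For $S_0\subseteq X$ with $J:=k-|S_0|\ge0$, define
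$$g(j):=\max\{f(S_0\cup U):U\subseteq V\setminus X,\ |U|=j\},\qquad \Lambda_\mu:=\max_j\big(g(j)+\mu(j-J)\big).$$

**Claim.** *We can enlarge $X$ in polynomial time, keeping $|X|=O(k)$ and the property in Proposition 5.1(2), so that the following holds. If $|V\setminus X|>3k$, then $g(J)=\min(\Lambda_0,\Lambda_1,\Lambda_2)$ for every such $S_0$.*

*Proof of Claim.* Taking $j=J$ shows that $g(J)\le\Lambda_\mu$ for every $\mu$. We prove the other direction.

Call a set *doubly dominating* if every vertex outside it has two neighbors in it. This is a first-order property in which the set occurs only positively. Minimization problems of this form have a polynomial-time approximation scheme on minor-free graphs [5]. So we can compute a doubly dominating set $Z$ of at most twice the minimum size.

**Case 1: $|Z|>2(|X|+k)$.** Leave $X$ unchanged. Let $\gamma$ be the largest size of an independent set in $G-X$ that has no neighbor in $S_0$. Then $\Lambda_0=f(S_0)$. Also $\Lambda_1=f(S_0)+\gamma-J$, since deleting an endpoint of an edge from $U$ does not decrease $f(S_0\cup U)+|U|$.

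Start with such an independent set $U$ of size $\min(J,\gamma)$. While $|U|<J$, the set $X\cup U$ is too small to be doubly dominating. So we can add a vertex outside $X\cup U$ that has at most one neighbor in $S_0\cup U$. This shows $g(J)\ge f(S_0)-\max(0,J-\gamma)=\min(\Lambda_0,\Lambda_1)$.

**Case 2: $|Z|\le2(|X|+k)$.** Assign to every $y\notin Z$ a pair $\pi(y)$ of its neighbors in $Z$. By planarity, at most $3|Z|$ different pairs occur. Choose a maximal matching among the edges $yy'$ of $G-Z$ with $\pi(y)\ne\pi(y')$. Contracting a matching edge creates a vertex with three neighbors in $Z$. So by $(*)$ the matching has at most $2|Z|$ edges.

Remove $Z$ and the endpoints of the matching. On each remaining component, $\pi$ is constant. Each component has maximum degree at most two, since otherwise $G$ would contain $K_{3,3}$. For each pair, at most one component is a cycle, since two would give a $K_5$ minor. Removing one vertex from each cycle leaves a disjoint union of paths.

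Add the $O(k)$ removed vertices to $X$, and apply Proposition 5.1(2) again. Now $G-X$ is a disjoint union of paths. The number $g(j)-f(S_0)$ is the integer optimum of the following program over the vertices and edges of $G-X$:
$$\max\ -\sum_v|N(v)\cap S_0|\,x_v-\sum_{uv}y_{uv}\qquad\text{subject to}\qquad x_u+x_v-y_{uv}\le1,\quad\sum_v x_v=j,\quad0\le x\le1,\quad y\ge0 .$$
Order the vertices along the paths. In the $x$-columns, every row has consecutive ones, and the $y$-columns are negated unit vectors. The matrix is therefore totally unimodular. Hence $g(j)-f(S_0)$ equals the fractional optimum, which is concave in $j$.

Put $\mu:=g(J)-g(J+1)$. This is a nonnegative integer. Since $|V\setminus X|>3k$, fact $(*)$ shows that a $k$-set attaining $g(J)$ can be extended by a vertex outside $X$ with at most two neighbors in it. So $\mu\le2$. By concavity, $\Lambda_\mu=g(J)$. ■

If $|V\setminus X|\le3k$, only $O(k)$ vertices remain and we are done. Otherwise, compute by dynamic programming
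$$L_i(A,\mu):=\max_{U\subseteq R_i}\big(\mu|U|-m(U)-m(U,A)\big)$$
for all parts $R_i$, all $A\subseteq N(R_i)$, and all $\mu\in\{0,1,2\}$. These numbers have magnitude $k^{O(1)}$. By the claim, we have a yes-instance if and only if some $S_0\subseteq X$ with $|S_0|\le k$ satisfies
$$f(S_0)+\sum_i L_i\big(S_0\cap N(R_i),\mu\big)-\mu\,(k-|S_0|)\ge t\qquad\text{for }\mu=0,1,2 .$$

Use variables $x_v$ and $y_{uv}$ for $G[X]$. For each part, add $O(1)$ variables that indicate the set $S_0\cap N(R_i)$. The conditions above become four linear inequalities. Contracting one component of each part and deleting its other components gives a planar graph with $O(k)$ vertices. Following this graph yields a drawing of the system of cost $O(k)$. Lemma 3.5 completes the proof. ∎

Lemmas 3.6, 3.1, and 2.2 exclude compressions of size $O(k^{1-\varepsilon})$ on planar graphs for every $\alpha$. Together with Propositions 5.3, 5.5, and 5.6, this proves Theorem 1.2.

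## 6 Conclusion

The growth of the kernel exponent on $d$-degenerate graphs does not occur in nowhere dense classes, where the exponent is at most three. Unlike for Dominating Set, however, almost linear kernels are unlikely for Partial Vertex Cover even on planar graphs.

Several questions remain open. A minor-closed class that excludes a planar graph has bounded treewidth, so the problem is polynomial-time solvable there [4]. On every other proper minor-closed class, the optimal exponent for Partial Vertex Cover lies between two and three, and both values occur. We do not know which classes have exponent two, or whether intermediate values occur. We also do not know whether the logarithmic factors in Theorem 1.2 can be removed. Finally, Lemma 4.2 uses only that each edge imposes a unit penalty and that the weights have a fixed denominator. It would be interesting to know which other submodular objectives have kernels of uniform degree on nowhere dense classes.
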